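\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}

\title[Uniformization, GCH and generic supercompactness]{Uniformization, GCH and generic supercompactness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that GCH and the 2-uniformization property for a ladder system on $S^2_1$ can hold while $\omega_2$ is generically supercompact via countably closed forcing. We give a short proof from the same hypothesis. It uses no diamond sequences, trees of conditions or chains of elementary submodels, and it does not rely on Shelah's distributivity theorem for the uniformization iteration.
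\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Large cardinal properties tend to produce diamond sequences; for instance, $\diamondsuit(\kappa)$ holds at every measurable $\kappa$. One may ask how much of this survives at $\omega_2$. Write $S^2_i=\{\delta<\omega_2:\cf(\delta)=\omega_i\}$. GCH alone gives $\diamondsuit(S^2_0)$ \cite{Gre76}, so the question concerns $S^2_1$. Shelah showed that GCH does not imply $\diamondsuit(S^2_1)$ (see \cite{SK80}), and Zhang \cite{Zha20} showed that it still does not when $\omega_2$ has a very strong reflection property. In both models diamond fails because uniformization holds.

\begin{definition}
A \emph{ladder system} on $S^2_1$ is a sequence $\bar\eta=\langle\eta_\delta:\delta\in S^2_1\rangle$ in which $\eta_\delta$ is cofinal in $\delta$ and has order type $\omega_1$. A \emph{ladder coloring} is a sequence of functions $c_\delta:\eta_\delta\to2$. A function $f:\omega_2\to 2$ \emph{uniformizes} the coloring if, for each $\delta\in S^2_1$, it agrees with $c_\delta$ on a final segment of $\eta_\delta$. We write $\mathrm{Unif}_2(\bar\eta)$ if every ladder coloring can be uniformized.
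\end{definition}

\begin{definition}
$\omega_2$ is \emph{generically supercompact via countably closed forcing} if for each $\lambda$ some countably closed poset forces that there is an elementary $j:V\to M$, with $M$ transitive, such that $\mathrm{crit}(j)=\omega_2^V$, $j(\omega_2^V)>\lambda$ and $j''\lambda\in M$.
\end{definition}

\begin{theorem}[Zhang \cite{Zha20}]\label{main}
If the existence of a supercompact cardinal is consistent, then so is the conjunction of the following:
\begin{enumerate}
\item GCH,
\item $\omega_2$ is generically supercompact via countably closed forcing,
\item $\mathrm{Unif}_2(\bar\eta)$ holds for some ladder system $\bar\eta$ on $S^2_1$.
\end{enumerate}
\end{theorem}

The proof in \cite{Zha20} takes as input Shelah's theorem that, for suitable ladder systems, the iteration of uniformization forcings is $\omega_1$-distributive and has a dense set of flat conditions. Along a chain of elementary submodels it then builds a tree of conditions anticipating all colorings of the new ladder in $j(\bar\eta)$. It uses $\diamondsuit(\omega_1)$ to make the correct branch generic, constructs a master condition by recursion along the iteration, and finally analyzes the quotient forcing.

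We replace all of this, including Shelah's theorem, by three steps.
\begin{itemize}
\item Conditions are matrices of ordinals, in which an entry is either a color or the index of a ladder whose color is to be copied. The forcing relation is needed to order the conditions, but not to say what a condition is.
\item A master condition is therefore a purely combinatorial object. We add one generically, together with the new ladder, by the poset of its initial parts.
\item A single projection yields both the generic filter and the closure of the quotient. By elementarity, it also shows that no subset of $\omega_1$ is added.
\end{itemize}

\begin{remark}
Several ideas are borrowed. Iterating uniformization by initial segments with supports of size $\aleph_1$ is due to Shelah \cite{SK80}. The plan of lifting $j$ below a master condition that depends on the colors of the new ladder is Zhang's, who builds on \cite{SK80} and \cite{Mag82}. The grafting of a given condition in Claim \ref{projection} descends from Zhang's proof that the quotient is closed. Our two orderings of matrices, by inclusion and by forced agreement, are related as Laver's termspace forcing is to an iteration (see \cite{Cum10}). Claim \ref{flat} is our form of Shelah's density of flat conditions. Its proof, an $\omega$-sequence followed by a transfinite induction, resembles the weak diamond argument of \cite{DS78}, and we claim no novelty for that device.
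\end{remark}

Forcing notions are preorders with a largest element, and $q\le p$ means that $q$ is stronger. Apart from the consistency of GCH with a supercompact cardinal \cite{Men76}, we need only textbook material (see \cite{Bau83,Cum10}), chiefly the following.

\begin{fact}\label{standard}\leavevmode
\begin{enumerate}
\item A countable support iteration of countably closed posets is countably closed, and so are its tails in the intermediate extensions. If its length is a Mahlo cardinal $\kappa$ and the iterands have size $<\kappa$, then it is $\kappa$-c.c.\ and may be taken to be a subset of $V_\kappa$.
\item Let $j:V\to M$ be elementary, let $H\subseteq\bP$ be $V$-generic and let $H^*\subseteq j(\bP)$ be $M$-generic. If $j''H\subseteq H^*$, then $j$ lifts to an elementary embedding $V[H]\to M[H^*]$.
\item Let $\pi:\bD\to\bP$ be a \emph{projection}: it preserves the order and the largest element, and whenever $q\le\pi(x)$ there is $y\le x$ with $\pi(y)\le q$. Then the image of a $\bD$-generic filter generates a $\bP$-generic filter. Conversely, if $H$ is $\bP$-generic and $J$ is $V[H]$-generic for $\bD/H=\{x\in\bD:\pi(x)\in H\}$, then $J$ is $\bD$-generic over $V$ and $\pi''J$ generates $H$.
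\end{enumerate}
\end{fact}

Section \ref{forcing} defines the ladder system and the forcing, Section \ref{proof} proves Theorem \ref{main}, and Section \ref{remarks} contains two closing remarks.

\section{The ladder system and the uniformization forcing}\label{forcing}

\subsection{Matrices}
In this subsection $\kappa=\omega_2$, and $\bar\eta$ is any ladder system on $S^2_1$. A subset of $\eta_\delta$ is bounded in $\delta$ exactly when it is countable. In particular, distinct ladders have countable intersection.

\begin{definition}
A \emph{matrix} is a function $p:a_p\times\gamma_p\to\kappa+1$, where $a_p\subseteq\kappa^+$, $|a_p|\le\aleph_1$ and $\gamma_p<\kappa$, such that
\[
\tag{M} p(\beta,\xi)=\delta\ \text{ for all but countably many }\xi\in\eta_\delta
\]
whenever $\beta\in a_p$, $\delta\in S^2_1$ and $\delta\le\gamma_p$. We call $\gamma_p$ the \emph{height} of $p$ and $p(\beta,\cdot)$ its \emph{column} $\beta$. The empty matrix has $a_p=\emptyset$ and height $0$.
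\end{definition}

An entry $\delta$ at $(\beta,\xi)$ will mean ``give $\xi$ the color that the $\beta$-th coloring gives it on $\eta_\delta$''. The entry $\kappa$ is reserved for a ladder that does not exist yet.

\begin{notation}
We write $p\rest\beta$ for the restriction of $p$ to $\beta\times\kappa$. If $\dom(t)\subseteq\dom(p)$, then $p[t]$ is $p$ overwritten by $t$: it agrees with $t$ on $\dom(t)$ and with $p$ on the rest of $\dom(p)$.
\end{notation}

\begin{lemma}\label{matrices}\leavevmode
\begin{enumerate}
\item If $p,q$ are matrices and $\dom(p)\subseteq\dom(q)$, then $q[p]$ is a matrix. Changing countably many entries of a matrix also yields a matrix.
\item The union of a $\subseteq$-increasing $\omega$-sequence of matrices is a matrix.
\item If $p$ is a matrix and $\dom(p)\subseteq a\times\gamma$, where $a\in[\kappa^+]^{\le\aleph_1}$ and $\gamma<\kappa$, then $p$ is contained in a matrix with domain $a\times\gamma$ whose new entries are $<\kappa$.
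\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a column $\beta\in a_p$, requirement (M) is inherited from $p$ if $\delta\le\gamma_p$. It is inherited from $q$ if $\delta>\gamma_p$, as $\eta_\delta\cap\gamma_p$ is then countable. The rest is clear.

(2) If $\delta\in S^2_1$ is at most the supremum of the heights, then it is at most one of the heights.

(3) List $S^2_1\cap(\gamma+1)$ without repetitions as $\langle\delta_i:i<\theta\rangle$, where $\theta\le\omega_1$. For $(\beta,\xi)\in a\times\gamma$ let $q(\beta,\xi)=\delta_i$ for the least $i$ with $\xi\in\eta_{\delta_i}$, and let $q(\beta,\xi)=0$ if there is no such $i$. Each $\eta_{\delta_i}$ meets the union of the earlier ladders in a countable set, so $q$ is a matrix. Now take $q[p]$.
\end{proof}

The next poset adds a matrix of height $\kappa$ together with a ladder on $\kappa$.

\begin{definition}
For a matrix $p$ let $e_p=p^{-1}\{\kappa\}$. The poset $\bA(\bar\eta)$ consists of the matrices $p$ such that $e_p$ is countable and
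\[
\tag{E} \text{if }(\beta,\xi),(\beta',\xi')\in e_p\text{ and }\xi<\xi',\text{ then }(\beta,\xi')\in e_p.
\]
A condition $q$ extends $p$ if $q\supseteq p$ and $e_q\cap(\kappa^+\times\gamma_p)=e_p$.
\end{definition}

By Lemma \ref{matrices}(2), the union of a decreasing $\omega$-sequence in $\bA(\bar\eta)$ is a lower bound for it.

\begin{lemma}\label{newladder}
Let $K\subseteq\bA(\bar\eta)$ be generic, and put
\[
m=\bigcup K,\qquad \eta^K=\{\xi<\kappa:m(\beta,\xi)=\kappa\text{ for some }\beta\}.
\]
Then $\dom(m)=\kappa^+\times\kappa$, the set $\eta^K$ is cofinal in $\kappa$ of order type $\omega_1$, and each column of $m$ is constantly $\kappa$ on a nonempty final segment of $\eta^K$.
\end{lemma}

\begin{proof}
Given a condition $p$, $\beta<\kappa^+$ and $\xi\in[\gamma_p,\kappa)$, enlarge $p$ to $(a_p\cup\{\beta\})\times(\xi+1)$ by Lemma \ref{matrices}(3). Then write $\kappa$ at $(\beta,\xi)$, and at $(\beta',\xi)$ for each of the countably many columns $\beta'$ that meet $e_p$. The result extends $p$. Hence $m$ is total and every column takes the value $\kappa$ cofinally often. By (E), it does so on a final segment of $\eta^K$.

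For $p\in K$, the set $\eta^K\cap\gamma_p$ is the projection of $e_p$, so it is countable. The order type of $\eta^K$ is thus at most $\omega_1$. It is not less, because the forcing is countably closed.
\end{proof}

\subsection{The ladder system}
From now on $V$ satisfies GCH and $\kappa$ is supercompact in $V$. We define a countable support iteration $\bQ=\bQ_\kappa$ of countably closed posets. For each $\delta<\kappa$ of uncountable cofinality we also define a $\bQ_{\delta+1}$-name for a ladder $\eta_\delta$. At stage $\delta$ there are two cases.
\begin{itemize}
\item If $\delta=\omega_2$ in $V^{\bQ_\delta}$, then the earlier ladders form a ladder system $\bar\eta\rest\delta$ on the $S^2_1$ of that model. Force with $\bA(\bar\eta\rest\delta)$, and let $\eta_\delta$ be the ladder given by Lemma \ref{newladder}.
\item Otherwise force with $\mathrm{Coll}(\omega_1,\omega_1+\delta)$. If $\cf(\delta)>\omega$, let $\eta_\delta$ be any cofinal subset of $\delta$ of order type $\omega_1$ in the extension.
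\end{itemize}
Let $G\subseteq\bQ$ be generic and $W=V[G]$. By Fact \ref{standard}(1), $\bQ$ is countably closed, $\kappa$-c.c.\ and of size $\kappa$. So $W$ satisfies GCH and $\kappa=\omega_2$, and $\bar\eta=\langle\eta_\delta:\delta\in S\rangle$ is a ladder system on $S=(S^2_1)^W$. Below, matrices are those of $W$ for this $\bar\eta$, and $\kappa^+$ always means $(\kappa^+)^W$.

\subsection{Forcing uniformization}
Work in $W$.

\begin{definition}
For $\alpha\le\kappa^+$, let $\bP_\alpha$ be the set of matrices $p$ with $a_p\subseteq\alpha$ and all entries $<\kappa$. By recursion on $\alpha$ we order $\bP_\alpha$ and, if $\alpha<\kappa^+$, choose a $\bP_\alpha$-name $\dot c^\alpha$ for a function from $\kappa\times\kappa$ to $2$.

For $p\in\bP_\alpha$ and $z=(\beta,\xi)\in\dom(p)$, the \emph{value} of $p$ at $z$ is the $\bP_\beta$-name $\dot p(z)$ for
\[
\begin{cases}
p(z)&\text{if }p(z)\in\{0,1\},\\
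\dot c^\beta(p(z),\xi)&\text{otherwise.}
\end{cases}
\]
We put $q\le p$ if $\dom(p)\subseteq\dom(q)$ and $q\rest\beta\Vdash_{\bP_\beta}\dot q(z)=\dot p(z)$ for every $z=(\beta,\xi)\in\dom(p)$.
\end{definition}

Note that $q\supseteq p$ implies $q\le p$, and that $q\le p$ implies $q\rest\beta\le p\rest\beta$. It follows that $\le$ is transitive. The order of $\bP_\beta$ is the restriction of the order of $\bP_\alpha$ for $\beta\le\alpha$.

\begin{lemma}\label{basic}
For any choice of the names $\dot c^\beta$ and any $\alpha\le\kappa^+$:
\begin{enumerate}
\item if $q\le p$ in $\bP_\alpha$, then $q\le q[p]\le q$;
\item $\bP_\alpha$ is countably closed;
\item for $\beta\le\alpha$, $\bP_\beta$ is a complete suborder of $\bP_\alpha$ and $p\mapsto p\rest\beta$ is a projection;
\item $\bP_\alpha$ is $\kappa^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality is immediate. For the second, we show $q[p]\rest\beta\le q\rest\beta$ by induction on $\beta$. Limit steps are trivial. If the inequality holds at $\beta$, then $q[p]\rest\beta$ forces $\dot q(z)=\dot p(z)$ for all $z\in\dom(p)$ in column $\beta$, so it holds at $\beta+1$.

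(2) Given a decreasing sequence $\langle p_n:n<\omega\rangle$, put $p'_0=p_0$ and $p'_{n+1}=p_{n+1}[p'_n]$. By (1), each $p'_n$ is equivalent to $p_n$. The $p_n'$ increase under inclusion, and their union is a lower bound.

(3) Since restriction preserves the order and $p\le p\rest\beta$, it suffices, given $s\in\bP_\beta$ with $s\le p\rest\beta$, to find $q\le p$ with $q\supseteq s$. Enlarge $s$ and $p$ to conditions $s'\in\bP_\beta$ and $p'\in\bP_\alpha$ of the same height. Let $q$ consist of $s'$ and the columns of $p'$ from $\beta$ on.

(4) We have $\kappa^{\aleph_1}=\kappa$. By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two that have the same height and agree on their common columns. Their union is a common extension.
\end{proof}

For $\alpha<\kappa^+$ we have $|\bP_\alpha|\le\kappa$, so there are at most $\kappa^+$ nice $\bP_\alpha$-names for functions $\kappa\times\kappa\to2$. By the usual bookkeeping we arrange that each of them is $\dot c^\beta$ for some $\beta\ge\alpha$. Let $\bP=\bP_{\kappa^+}=\bigcup_{\alpha<\kappa^+}\bP_\alpha$.

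A generic $H\subseteq\bP$ determines a function $h:\kappa^+\times\kappa\to2$, where $h(z)=\dot p(z)^H$ for any $p\in H$ with $z\in\dom(p)$. It is total by Lemma \ref{matrices}(3). By Lemma \ref{basic}(3), a condition $q$ forces an equation between $\bP_\beta$-names exactly when $q\rest\beta$ does. Hence $q\le p$ if and only if
\[
\tag{$*$} \dom(p)\subseteq\dom(q)\quad\text{and}\quad q\Vdash_{\bP}\dot h(z)=\dot p(z)\text{ for all }z\in\dom(p).
\]

\begin{lemma}\label{unif}
In $W[H]$, every sequence of functions $c_\delta:\eta_\delta\to2$ $(\delta\in S)$ is uniformized by some column of $h$.
\end{lemma}

\begin{proof}
By the chain condition and the bookkeeping, there is $\beta$ such that $c_\delta(\xi)=(\dot c^\beta)^H(\delta,\xi)$ for all $\delta\in S$ and $\xi\in\eta_\delta$. Given $\delta$, take $p\in H$ with $\beta\in a_p$ and $\delta\le\gamma_p$. By (M), $h(\beta,\xi)=c_\delta(\xi)$ for all but countably many $\xi\in\eta_\delta$.
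\end{proof}

\section{A proof of Theorem \ref{main}}\label{proof}

We show that $W[H]$ is as required. Fix $\lambda\ge\kappa^+$ and, in $V$, an embedding $j:V\to M$ with critical point $\kappa$, $j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$.

In $M[G]$ we have $\kappa=\omega_2$. This model is closed under $\lambda$-sequences in $W$, so it computes $\bA=\bA(\bar\eta)$ correctly. Thus $j(\bQ)$ factors as $\bQ*\dot\bA*\dot\bC$, with $\dot\bC$ the tail of the iteration. Whenever $K*L$ is $\bA*\dot\bC$-generic over $W$, the embedding lifts to
\[
j:W\to N=M[G*K*L].
\]
By the definition of the ladders, $j(\bar\eta)\rest\kappa=\bar\eta$ and $j(\bar\eta)_\kappa=\eta^K$.

No countable sequences of ordinals have been added to $V$. So $M[G*K]$ and $N$ are closed under countable sequences in $W[K]$ and $W[K*L]$ respectively. Consequently $\bC$ is countably closed in $W[K]$, and $j(\bP)$ is countably closed in $W[K*L]$.

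For $z=(\beta,\xi)\in\kappa^+\times\kappa$ we have $j(z)=(j(\beta),\xi)$. A condition $p\in\bP$ has size $<\kappa$ and entries $<\kappa$. Therefore $j(p)$ has domain $j''\dom(p)$, and $j(p)(j(z))=p(z)$.

\subsection{The master condition}
Work in $W[K*L]$. Let $m=\bigcup K$, and define $r$ on $(j''\kappa^+)\times\kappa$ by
\[
r(j(z))=m(z).
\]

\begin{claim}
$r\in j(\bP)$.
\end{claim}

\begin{proof}
We have $r\in N$, since $K$ and $j\rest\kappa^+$ are in $N$. As $\kappa^+<j(\kappa)=\omega_2^N$, the matrix $r$ has $\aleph_1$ columns in $N$, and its height and its entries are below $j(\kappa)$. Requirement (M) holds at $\delta<\kappa$ because the members of $K$ are matrices. It holds at $\delta=\kappa$ by Lemma \ref{newladder}.
\end{proof}

Let $\dot g\in N$ be the $j(\bP)$-name for the function $g:\kappa^+\times\kappa\to2$ given by
\[
\dot g(z)=j(\dot h)(j(z)).
\]
Forcing an equation between names from $N$ means the same over $N$ as over $W[K*L]$.

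If $p\in\bA$ and $t:e_p\to2$, then $p[t]\in\bP$ by Lemma \ref{matrices}(1).

\begin{claim}\label{below}
Let $p\in K$, $t:e_p\to2$ and $\beta\le\kappa^+$. If $s\le r$ forces that $\dot g$ agrees with $t$ on $e_p\cap(\beta\times\kappa)$, then $s\le j(p[t]\rest\beta)$.
\end{claim}

\begin{proof}
We verify $(*)$ in $N$ for $s$ and $u=j(p[t]\rest\beta)$. Clearly $\dom(u)\subseteq\dom(r)\subseteq\dom(s)$. Let $z\in\dom(p\rest\beta)$. If $z\notin e_p$, then $u$ and $r$ have the same entry at $j(z)$, hence the same value, and $s\le r$ forces $j(\dot h)(j(z))$ to be that value. If $z\in e_p$, then the value of $u$ at $j(z)$ is $t(z)$, and $s$ forces $j(\dot h)(j(z))=t(z)$ by assumption.
\end{proof}

\subsection{The projection}
Back in $W$, let
\[
\bR=\bA*\dot\bC*\{s\in j(\bP):s\le\dot r\}.
\]
We write an $\bR$-generic filter as $J=K*L*H^*$, regarding $H^*$ as a $j(\bP)$-generic filter containing $r$. We also regard $\dot g$ as an $\bR$-name.

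For $x\in\bR$, let $p_x\in\bA$ be its first coordinate and let $e_x=e_{p_x}$. The last two iterands are countably closed. So every decreasing sequence $\langle x_n:n<\omega\rangle$ in $\bR$ has a lower bound $x$ with $p_x=\bigcup_np_{x_n}$, and hence with $e_x=\bigcup_ne_{x_n}$. Call such a lower bound \emph{exact}.

Let $\bD$ be the set of $x\in\bR$ that force $\dot g\rest e_x=\check t_x$ for some $t_x:e_x\to2$. Define
\[
\pi:\bD\to\bP,\qquad \pi(x)=p_x[t_x].
\]

\begin{claim}\label{projection}
$\bD$ is dense in $\bR$, and $\pi$ is a projection. If $x$ is an exact lower bound of a decreasing sequence $\langle x_n:n<\omega\rangle$ in $\bD$, then $x\in\bD$ and $\pi(x)=\bigcup_n\pi(x_n)$.
\end{claim}

\begin{proof}
Given $x_0\in\bR$, choose $x_{n+1}\le x_n$ deciding $\dot g\rest e_{x_n}$. This is possible since $e_{x_n}$ is countable and $\bR$ is countably closed. An exact lower bound of the $x_n$ is in $\bD$, so $\bD$ is dense.

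The trivial condition is in $\bD$ and is sent to the empty matrix. If $y\le x$ in $\bD$, then $p_y\supseteq p_x$ and $t_y\supseteq t_x$, so $\pi(y)\supseteq\pi(x)$. In particular $\pi$ preserves the order. The assertion about exact lower bounds follows too, with $t_x=\bigcup_nt_{x_n}$.

Finally let $q\le\pi(x)$ in $\bP$. Since $q$ has no entry $\kappa$, the matrix $p=q[p_x]$ satisfies $e_p=e_x$. So $p\in\bA$, and $p$ extends $p_x$ there. Let $y$ be $x$ with its first coordinate replaced by $p$. Then $y\le x$, $y\in\bD$ and $t_y=t_x$. By Lemma \ref{basic}(1),
\[
\pi(y)=q[p_x][t_x]=q[\pi(x)]\le q.\qedhere
\]
\end{proof}

Thus for every $\bR$-generic $J=K*L*H^*$, the set $\pi''(J\cap\bD)$ generates a $\bP$-generic filter $H_J$ over $W$.

\begin{claim}\label{lift}
$j''H_J\subseteq H^*$.
\end{claim}

\begin{proof}
Let $x\in J\cap\bD$. Then $p_x\in K$ and $g\rest e_x=t_x$, and the latter is forced by some $s\le r$ in $H^*$. Claim \ref{below} with $\beta=\kappa^+$ gives $s\le j(\pi(x))$.
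\end{proof}

\begin{claim}\label{closed}
If $H\subseteq\bP$ is generic over $W$, then $\bD/H$ is countably closed in $W[H]$.
\end{claim}

\begin{proof}
A decreasing sequence $\langle x_n:n<\omega\rangle$ in $\bD/H$ belongs to $W$, since $\bP$ is countably closed. Let $x$ be an exact lower bound. Again by countable closure, densely many conditions in $\bP$ are either below every $\pi(x_n)$ or incompatible with one of them. So some $q\in H$ is below every $\pi(x_n)$. By the definition of the order, $q\le\bigcup_n\pi(x_n)=\pi(x)$. Hence $x\in\bD/H$.
\end{proof}

\subsection{Preserving GCH}
Say that $s\in\bP$ \emph{decides $\dot h$ on $X$} if it decides $\dot h(z)$ for each $z\in X$.

\begin{claim}\label{reading}
Every $p\in\bP$ has an extension $q$ with the following property: if $z=(\beta,\xi)\in\dom(p)$, and $s\le q$ decides $\dot h$ on $\dom(q\rest\beta)$, then $s$ decides $\dot h(z)$.
\end{claim}

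\begin{proof}
Since $\pi$ is a projection, there is an $\bR$-generic $J=K*L*H^*$ with $p\in H_J$. By Claim \ref{lift}, $j(p)$ and $r$ have a common extension $q\in j(\bP)$. By the elementarity of $j:W\to N$, it suffices to show that, in $N$, $q$ has the stated property for $j(p)$.

Every point of $\dom(j(p))$ is $j(z)$ for some $z=(\beta,\xi)\in\dom(p)$. Suppose $s\le q$ decides $j(\dot h)$ on $\dom(q\rest j(\beta))$. This set includes $j''(\beta\times\kappa)$, so $s$ decides $\dot g$ on $\beta\times\kappa$.

Keep $K*L$, and with it $j$, $N$ and $r$, but choose $H^*$ anew so that $s\in H^*$. For the new $J$, the filter $H_J$ is again generic. So there is $x\in J\cap\bD$ such that $\pi(x)$ decides $\dot p(z)$. As this is a $\bP_\beta$-name, $\pi(x)\rest\beta$ already decides it.

The values of $\dot g$ decided by $s\in H^*$ are the true ones, and $g\rest e_x=t_x$. Hence $s$ forces that $\dot g$ agrees with $t_x$ on $e_x\cap(\beta\times\kappa)$. By Claim \ref{below}, $s\le j(\pi(x)\rest\beta)$. Therefore $s$ decides $j(\dot p(z))$, which is the value of $j(p)$ at $j(z)$. Since $s\le j(p)$, it decides $j(\dot h)(j(z))$.
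\end{proof}

\begin{claim}\label{flat}
Every $p\in\bP$ has an extension that decides $\dot h$ on $\dom(p)$.
\end{claim}

\begin{proof}
Let $p_0=p$, and let $p_{n+1}\le p_n$ be given by Claim \ref{reading} for $p_n$. Let $s$ be a lower bound of the $p_n$. We show by induction on $\beta$ that $s$ decides $\dot h(\beta,\xi)$ whenever $(\beta,\xi)\in\bigcup_n\dom(p_n)$. Suppose $(\beta,\xi)\in\dom(p_n)$. By the induction hypothesis, $s$ decides $\dot h$ on $\dom(p_{n+1}\rest\beta)$. By the choice of $p_{n+1}$, it decides $\dot h(\beta,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H\subseteq\bP$ be generic over $W$. By Claim \ref{flat} and density, $h(\beta,\cdot)\rest\omega_1\in W$ for every $\beta<\kappa^+$. Note that $\omega_1\in S$. By Lemma \ref{unif}, any $f:\eta_{\omega_1}\to2$ in $W[H]$ agrees with a column of $h$ outside a countable set. Since $\bP$ is countably closed, $f\in W$. Thus $\bP$ adds no subsets of $\omega_1$. In $W[H]$ we therefore have $\kappa=\omega_2$, $S=S^2_1$, $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$.

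As $\bP$ is $\kappa^+$-c.c.\ and has size $\kappa^+$, it preserves all cardinals above $\kappa$. Counting nice names gives $2^\mu=\mu^+$ for $\mu\ge\kappa$. This proves (1), and (3) now follows from Lemma \ref{unif}.

For (2), let $\lambda\ge\kappa^+$ be given and form $\bD$ and $\pi$ as above. By Claim \ref{closed}, $\bD/H$ is countably closed in $W[H]$. By Fact \ref{standard}(3) and Claim \ref{projection}, any $W[H]$-generic filter for it generates an $\bR$-generic $J=K*L*H^*$ over $W$ with $H_J=H$. By Claim \ref{lift}, $j$ lifts in this extension to
\[
j:W[H]\to N[H^*].
\]
Its critical point is $\kappa=\omega_2^{W[H]}$, and we have $j(\kappa)>\lambda$ and $j''\lambda\in M\subseteq N[H^*]$.
\end{proof}

\section{Some remarks}\label{remarks}

\begin{remark}
Shelah proved that $\mathrm{Unif}_2(\bar\eta)$ fails if every $\eta_\delta$ is closed in $\delta$ \cite[Appendix, \S3]{She98}. Our proof uses the freedom to omit limit points from $\eta^K$ in Claim \ref{projection}. An exact lower bound has no entry $\kappa$ beyond those already present in the sequence, so no further color has to be decided at the limit.
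\end{remark}

\begin{remark}
Claim \ref{reading} uses the embedding $j$. The argument therefore does not recover Shelah's result \cite{SK80} that (1) and (3) of Theorem \ref{main} are jointly consistent relative to ZFC alone. Nor have we treated the variations in \cite{Zha20}, which concern stationary ladders, constant colorings and weakly compact cardinals.
\end{remark}

\end{document}
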